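\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\e}{\mathbf{e}}

\title{Bethe ansatz for the periodic XYZ chain:\\
the complete spectrum in polynomial time per level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational cost of the Bethe ansatz solution of the periodic spin-1/2 XYZ chain. We show that, for any number $N$ of sites and any real couplings, the $2^N$ energy levels can be computed to $b$ binary digits, with their multiplicities, by a randomized classical algorithm which runs in time $2^N\poly(N,b)$ and uses polynomial memory. Up to the polynomial factor, this is the time needed to write down the answer. The levels are computed independently of one another, so that a uniformly distributed level is obtained to exponential accuracy in expected polynomial time. The critical XXZ chain and the roots of unity are included. The proof rests on quantitative bounds for the Wronskian form of the Bethe equations, and on the continuation of their solutions along a curve which has only $O(N^2)$ branch points per sheet.
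\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian of the periodic XYZ chain,
\begin{equation}\label{H}
H=\sum_{j=1}^N\big(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}+J_z\sigma^z_j\sigma^z_{j+1}\big),
\qquad \sigma_{N+1}^a=\sigma_1^a,
\end{equation}
has been known to be integrable since the work of Baxter \cite{Bax72,Bax73,Bax82}. The Bethe ansatz trades this matrix of size $2^N$ for a system of $O(N)$ nonlinear equations. It is not obvious that anything is gained in terms of computation. The Bethe equations have spurious and singular solutions, the formation of strings makes them very ill-conditioned, and no good starting point for Newton's method is known for a general excited state. The question whether all the solutions can be found efficiently is recalled for instance in \cite{JLMT26}. The bounds to be beaten are those of the standard matrix methods, which spend at least $4^N$ operations on the whole spectrum and at least $2^N$ on a single level.

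Much progress has been made on the form of the equations. Separation of variables \cite{Skl95} describes the eigenvalues by quadratic relations at the inhomogeneity parameters, which can then be turned into a functional $T$-$Q$ equation. This was done for the dynamical 6-vertex model in \cite{Nic13,LNT16}, and for the 8-vertex model with twisted boundary conditions or odd length in \cite{NT16}; see also \cite{CYCSW14}. Another formulation is the Wronskian relation between two solutions of the $T$-$Q$ equation \cite{PS99,BM07}. It is complete for the XXX chain \cite{MTV09}, and it underlies the solver of \cite{MV17}. Its elliptic version was recently written as a finite polynomial system in \cite{JLMT26,Zho26}. Zhong \cite{Zho26} counts the solutions, outlines a proof of completeness, and solves the system by numerical homotopy up to $N=20$, as had been done for shorter XXX chains in \cite{HNS13}. None of these procedures comes with a polynomial bound on the cost per level.

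The known solutions of Smale's 17th problem \cite{BP09,BC11,Lai17} do not provide such a bound, because they concern random systems. Their smoothed version \cite{BC11} has a cost polynomial in the inverse amplitude of the noise, whereas the Bethe equations may only be perturbed by an exponentially small amount.

The purpose of this paper is to prove that the Bethe ansatz computes the spectrum of \eqref{H} in polynomial time per level, on average over the levels, for all lengths and all real couplings (Theorem~\ref{th-main}). Two estimates are needed. The first one says that, after an exponentially small change of the parameters, the size and the condition number of {\em every} solution of the Wronskian equation are at most singly exponential. Polynomially many digits are therefore enough. The second one says that the solutions can be reached along a curve with polynomially many branch points per sheet. With Taylor expansions of high order, each branch point costs a number of steps which is only logarithmic in its distance to the path. For a polynomial in one variable, the idea of sharing the critical points among the sheets is found in \cite{Sma81,KMS09}. Certified path tracking with Taylor polynomials is used in \cite{GL24}.

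The paper is organized as follows. Section~\ref{sec-model} introduces the model and states the result. Section~\ref{sec-wr} establishes the characterization of the spectrum by the Wronskian equation. The size and conditioning of its solutions are bounded in Section~\ref{sec-cond}, and their continuation is analyzed in Section~\ref{sec-hom}. We assemble the algorithm in Section~\ref{sec-proof}. The estimates on theta functions are collected in Appendix~\ref{app}.

\section{The periodic XYZ chain}\label{sec-model}

\subsection{The 8-vertex transfer matrix}

Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions with quasi-periods $1$ and $\tau$. We set $\theta=\theta_1$ and $\Lambda=\Z+\tau\Z$, and we denote by $\Theta_n$ the space of entire functions such that
\begin{equation}
f(u+1)=(-1)^nf(u),\qquad f(u+\tau)=(-1)^ne^{-\pi in(2u+\tau)}f(u).
\end{equation}
It has dimension $n$. Its non-zero elements are the products $c\prod_{j=1}^n\theta(u-\xi_j)$ with $c\ne0$ and $\sum_j\xi_j=0$.

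Baxter's $R$-matrix \cite{Bax82} is
\begin{equation}
R(u)=\frac{\theta(2\eta)}2\Big[\frac{\theta_1(u)}{\theta_1(\eta)}
+\frac{\theta_4(u)}{\theta_4(\eta)}\,\sigma^x\!\otimes\sigma^x
+\frac{\theta_3(u)}{\theta_3(\eta)}\,\sigma^y\!\otimes\sigma^y
+\frac{\theta_2(u)}{\theta_2(\eta)}\,\sigma^z\!\otimes\sigma^z\Big].
\end{equation}
It satisfies the Yang-Baxter equation and, with $\Pi$ the permutation operator,
\begin{gather}
R(\eta)=\theta(2\eta)\Pi,\quad R(\eta+u)R(\eta-u)=\theta(2\eta+u)\theta(2\eta-u),\quad
R(-u)=-\sigma_1^yR(u)^{t_1}\sigma_1^y,\label{R1}\\
R(u+1)=-\sigma^z_kR(u)\sigma^z_k,\qquad R(u+\tau)=-e^{-\pi i(2u+\tau)}\sigma^x_kR(u)\sigma^x_k,\qquad k=1,2.\label{R2}
\end{gather}
To $\varphi(u)=c\prod_{j=1}^N\theta(u-\xi_j)\in\Theta_N$ we associate the transfer matrix
\begin{equation}
T_\varphi(u)=c\,\mathrm{tr}_0\big[R_{01}(u-\xi_1)\cdots R_{0N}(u-\xi_N)\big].
\end{equation}
These matrices commute for different $u$, and they commute with $F_x=\prod_j\sigma_j^x$ and $F_z=\prod_j\sigma_j^z$. We put them simultaneously in triangular form, and we call {\em spectrum} of $T_\varphi$ the list of the $2^N$ diagonal entries $t\in\Theta_N$.

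By the Yang-Baxter equation and \eqref{R2}, the characteristic polynomial of $T_\varphi(u)/\varphi(u)$ depends only on the points $u-\xi_j$ modulo $\Lambda$, and not on their order. Hence $\chi_\varphi(u,\lambda)=\det(\lambda-T_\varphi(u))$ is well defined, and it is holomorphic in $\varphi$ wherever $\varphi$ has simple zeros. It follows from \eqref{R1} that every eigenvalue satisfies the discrete system \cite{Nic13,CYCSW14}
\begin{equation}\label{quad}
t(\xi_j+\eta)\,t(\xi_j-\eta)=\varphi(\xi_j+2\eta)\,\varphi(\xi_j-2\eta),\qquad 1\le j\le N.
\end{equation}

Suppose now that
\begin{equation}\label{J}
J_x:J_y:J_z=\frac{\theta_4(2\eta)}{\theta_4(0)}:\frac{\theta_3(2\eta)}{\theta_3(0)}:\frac{\theta_2(2\eta)}{\theta_2(0)} .
\end{equation}
For $\varphi=\theta^N$, the matrix $T_\varphi(\eta)$ is $\theta(2\eta)^N$ times the cyclic shift, and $H=E(T_\varphi)$ \cite{Bax72}, where
\begin{equation}\label{E}
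E(t)=\frac{J_x\,\theta_4(0)}{\theta_4(2\eta)\,\theta'(0)}\Big[2\theta(2\eta)\,t(\eta)^{-1}t'(\eta)-N\theta'(2\eta)\Big].
\end{equation}

\subsection{Statement of the result}

The input consists of the length $N\ge4$, of rational couplings with $|J_a|\le1$, and of a number $b$ of binary digits. Arbitrary real couplings are reduced to this case by scaling and rounding. Let $L$ be the sum of $N$, of $b$ and of the bit length of the couplings. Time is counted in bit operations.

We write $\poly$ for a polynomial in $L$ which does not depend on the input and may change from line to line. We write $X\lesssim Y$ if $X\le2^{\poly}Y$. We shall successively choose several parameters of the form $2^{\pm\poly}$. The implied constants may depend on such a parameter only after it has been fixed.

The algorithm first draws a random seed of $\poly$ bits. It then works on one {\em label} at a time, and returns for this label either a real number or a blank. The labels form an explicit set (see Section~\ref{sec-proof}), with $2^N$ elements for odd $N$ and $N(N-1)2^{N-1}$ elements for even $N$.

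\begin{theorem}\label{th-main}
There is such an algorithm for which, on every input, the seed has the following properties with probability at least $1-2^{-L}$:
\begin{enumerate}
\item exactly $2^N$ labels return a number, and these numbers can be put in bijection with the eigenvalues of $H$, counted with multiplicity, with errors at most $2^{-b}$;
\item the running time, averaged over the labels, is at most $\poly$, and the memory used for each label is at most $\poly$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-main}
For such a seed, the complete spectrum is listed in time $2^N\poly$ with working memory $\poly$, and a uniformly distributed level is computed in expected time $\poly$. For each $\lambda\ge1$, all but a fraction $1/\lambda$ of the levels are individually computed in time $\lambda\cdot\poly$.
\end{corollary}

The proof gives a further statement, which involves no average.

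\begin{corollary}\label{cor-NP}
Let $E_0$ be the lowest eigenvalue of $H$, let $a$ be rational, and let $N$ and $b$ be written in unary. The problem of distinguishing $E_0\le a$ from $E_0>a+2^{-b}$ is in NP.
\end{corollary}

For general 3-local Hamiltonians, the latter problem is PSPACE-complete \cite{FL16}.

Since $H$ is Hermitian, its levels are Lipschitz functions of the couplings. This allows us to avoid all the degenerate values of $\tau$ and $\eta$.

\begin{lemma}\label{lem-red}
At the price of an error $2^{-b-3}$ on the levels, we may suppose that \eqref{J} holds, with $\tau$ and $\eta$ computable to $p$ digits in time polynomial in $L$ and $p$, and that
\begin{equation}\label{dio}
\begin{gathered}
\tau\in i\mathbb{R},\qquad 1/\poly\le\Im\tau\le\poly,\qquad 2\eta\in(0,1)+\{0,\tau\},\\
k\eta\notin\Lambda\ \ (k\ge1),\qquad \dist(k\eta,\Lambda)\gtrsim1\ \ (1\le k\le4N).
\end{gathered}
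\end{equation}
\end{lemma}

\begin{proof}
A global rotation permutes the couplings. After a small change we may thus suppose that $|J_x|>|J_y|>|J_z|>0$, with gaps at least $2^{-b}/(100N)$. Take the elliptic modulus $\mathsf k$ given by $\mathsf k^2=(J_x^2-J_y^2)/(J_x^2-J_z^2)$, and $\tau=iK'/K$. Both $\mathsf k^2$ and $1-\mathsf k^2$ are at least $2^{-O(L)}$, which bounds $\Im\tau$ as claimed.

Relation \eqref{J} reads $\mathrm{dn}(4K\eta)=J_y/J_x$ and $\mathrm{cn}(4K\eta)=J_z/J_x$. It has a solution with $2\eta\in(0,1)$ if $J_y/J_x>0$, and with $2\eta\in\tau+(0,1)$ otherwise. These quantities are computable in polynomial time \cite{BB87}. We round $\Im\tau$ and $\Re\eta$ to $\poly$ digits, keeping $\Im(2\eta)\in\{0,\Im\tau\}$, and we add $2^{-\poly}\sqrt2$ to $\eta$. The couplings remain real and change by an arbitrarily small amount $2^{-\poly}$. The second line of \eqref{dio} follows from Liouville's inequality for $\sqrt2$.
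\end{proof}

We assume \eqref{dio} from now on.

\section{Characterization of the spectrum by a Wronskian equation}\label{sec-wr}

\subsection{The $Q$-functions}

We use the classes of functions of \cite{BM07,JLMT26,Zho26}. Let
\begin{equation}
(\sA f)(u)=f(u+1),\qquad(\sB f)(u)=e^{\pi iN(u+\tau/2)}f(u+\tau),\qquad \sA\sB=(-1)^N\sB\sA .
\end{equation}

\paragraph{The case $N$ odd.} Let $V$ be the $N$-dimensional space of entire functions with $\sA Q=Q$ and $\sB^2Q=Q$. An {\em admissible pair} is a pair $(Q,P)$ with $Q\in V\setminus\{0\}$ and $P=\sB Q$. Note that $\sA P=-P$ and $\sB P=Q$. We denote by $\Y$ the set of these pairs.

\paragraph{The case $N=2M$ even.} For $\nu\in\{\pm1\}^2$, let $V_\nu$ be the $M$-dimensional space of entire functions with $\sA Q=\nu_1Q$ and $\sB Q=\nu_2Q$. An admissible pair consists of $Q\in V_\nu\setminus\{0\}$ and of an entire function $P$ such that $P/Q$ changes by additive constants under the shifts by $1$ and $\tau$. For $Q'/Q$ these constants are $0$ and $-\pi iN$. Hence there is a unique decomposition
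\begin{equation}\label{P}
P=\alpha\,uQ+\beta\,Q'+\widetilde Q,\qquad \alpha,\beta\in\C,\quad\widetilde Q\in V_\nu .
\end{equation}
We identify $(Q,P)$ with $(\lambda Q,\lambda^{-1}P+\lambda'Q)$. The classes form the total space $\Y_\nu$ of the vector bundle
\begin{equation}\label{bundle}
\mathcal O(-2)\oplus\mathcal O(-2)\oplus\big[\mathcal O(-1)\otimes(V_\nu/\mathcal O(-1))\big]
\end{equation}
of rank $M+1$ over $\PP(V_\nu)$. We denote by $\Y$ the disjoint union of the four $\Y_\nu$.

\medskip
In both cases $\Y$ is a complex manifold of dimension $N$, the function $u\mapsto Q(2u)$ belongs to $\Theta_{2N}$, and $(P/Q)'$ is elliptic for the lattice $2\Lambda$. The Wronskians
\begin{equation}
W_a(Q,P)(u)=P(u+a)Q(u-a)-P(u-a)Q(u+a)
\end{equation}
belong to $\Theta_N$. For $y=(Q,P)\in\Y$ we set $\varphi_y=W_\eta(Q,P)$ and $t_y=W_{2\eta}(Q,P)$. Then $Q$ and $P$ both solve Baxter's equation
\begin{equation}\label{TQ}
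t(u)\,q(u)=\varphi(u+\eta)\,q(u-2\eta)+\varphi(u-\eta)\,q(u+2\eta)
\end{equation}
with $t=t_y$ and $\varphi=\varphi_y$. For given $\varphi\in\Theta_N$, the {\em Wronskian equation} is the equation $\varphi_y=\varphi$ for $y\in\Y$.

We shall repeatedly use the following fact: if $(P/Q)'$ is elliptic for $2\Lambda$, then
\begin{equation}\label{base}
W_\eta(Q,P)=0\quad\Longrightarrow\quad P/Q\ \text{is constant}.
\end{equation}
Indeed, $(P/Q)'$ has the additional period $2\eta$, so it is constant by \eqref{dio}. Then $P/Q$ is affine and periodic.

\subsection{Completeness for generic inhomogeneities}

Let $\Y^\circ$ be the set of the $y\in\Y$ for which $\varphi_y$ is non-zero and has simple zeros.

\begin{theorem}\label{th-compl}
There is a sign $\epsilon$, equal to $1$ for even $N$, such that $\epsilon t_y$ is an eigenvalue of $T_{\varphi_y}$ for every $y\in\Y^\circ$. For almost every $\varphi\in\Theta_N$, the Wronskian equation has exactly $2^N$ solutions $y$, and the list of the functions $\epsilon t_y$ is the spectrum of $T_\varphi$.
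\end{theorem}

\begin{rem}
This characterization is not the new result of this paper. For even homogeneous chains it is conjectured in \cite{JLMT26}, and a proof for all lengths is outlined in \cite{Zho26}. Since we rely on it, we give a full proof, which follows the plan of \cite{Zho26}. The sign $\epsilon$ drops out of \eqref{E}.
\end{rem}

We first prove two lemmas.

\begin{lemma}\label{lem-count}
For almost every $\varphi$, the Wronskian equation has exactly $2^N$ solutions. For even $N$, they give distinct functions $t_y$. For odd $N$, they come in pairs $\pm y$, and the $2^N$ functions $\pm t_y$ are distinct.
\end{lemma}

\begin{proof}
For odd $N$, the map $Q\mapsto W_\eta(Q,\sB Q)$ is quadratic from $\C^N$ to $\C^N$. It vanishes only at $0$ by \eqref{base}, so its generic fibre has $2^N$ points.

For even $N$, \eqref{base} shows that $W_\eta$ embeds \eqref{bundle} in the trivial bundle with fibre $\Theta_N$. The solutions in $\Y_\nu$ are the zeros of the section defined by $\varphi$ of the quotient bundle. These sections generate the quotient, which has rank $M-1$ and total Chern class $(1-2h)^{-1}(1-h)^{-M}$. The generic number of zeros is thus
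\begin{equation}
\sum_{k=0}^{M-1}\binom{M-1+k}{k}2^{M-1-k}=2^{N-2}.
\end{equation}

Let now $(Q,P)$ and $(Q_*,P_*)$ be two solutions, with $t_*=\varsigma t$ and $\varsigma=\pm1$. Let $q=Q$, or $q\in\{Q,P\}$ if $N$ is odd. By \eqref{TQ}, the function
\begin{equation*}
C(u)=\big[q(u+\eta)Q_*(u-\eta)-\varsigma\,q(u-\eta)Q_*(u+\eta)\big]/\varphi(u)
\end{equation*}
satisfies $C(u+2\eta)=\varsigma C(u)$. It is also elliptic for $2\Lambda$. It is therefore constant, and it is zero if $\varsigma=-1$.

Suppose that $N$ is odd. If $\varsigma=-1$, the vanishing of $C$ for both choices of $q$ gives $W_\eta(Q,P)=0$, which is absurd. If $\varsigma=1$ and $q=Q$, then $C(u+1)=-C(u)$, so that $C=0$. Hence $Q_*$ is proportional to $Q$, and $Q_*=\pm Q$.

Suppose that $N$ is even and $\varsigma=1$. If $C\ne0$, the multipliers show that $Q$ and $Q_*$ belong to the same $V_\nu$, and $(Q,-Q_*/C)$ is a solution with $\alpha=\beta=0$. The locus $\alpha=\beta=0$ has dimension $N-2$, so that this does not happen for generic $\varphi$. Hence $C=0$, and two applications of \eqref{base} show that the two solutions coincide in $\Y$.
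\end{proof}

\begin{lemma}\label{lem-exist}
For almost every $\varphi$, there is a solution $y$ such that $t_y$ (for even $N$), or one of $\pm t_y$ (for odd $N$), is an eigenvalue of $T_\varphi$.
\end{lemma}

\begin{proof}
We may suppose that $\xi_j-\xi_k\notin2\eta\Z+\Lambda$ for $j\ne k$.

{\em The case $N$ odd.} Let $y$ be a solution. Since $\xi_j$ is a simple zero of $\varphi$, the vector $(q(\xi_j+\eta),q(\xi_j-\eta))$ is non-zero for $q=Q$ or for $q=P$. Equation \eqref{TQ} at the points $\xi_j\pm\eta$ is a homogeneous linear system for this vector. Its determinant vanishes, which means that $t_y$ satisfies \eqref{quad}.

On the other hand, \eqref{quad} is a system of $N$ quadratic equations on $\Theta_N$. A solution at infinity would be a non-zero $t\in\Theta_N$ vanishing at $N$ distinct points $\xi_j\pm\eta$. The sum of these points is an odd multiple of $\eta$, and it should belong to $\Lambda$, which is impossible. By B\'ezout's theorem, \eqref{quad} has at most $2^N$ solutions. By Lemma~\ref{lem-count}, these are the functions $\pm t_y$, so every eigenvalue is among them.

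{\em The case $N$ even.} Let $\e(u)=(\theta_1(u|2\tau),\theta_4(u|2\tau))^t$. Baxter's intertwining relation \cite{Bax73} reads
\begin{equation}\label{inter}
R(u)\ \e(\mp\eta)\otimes\e(\pm u)=\theta(u+\eta)\ \e(\pm\eta)\otimes\e(\pm(u-2\eta)).
\end{equation}
(The two sides transform in the same way under $\Lambda$ and agree at $u=\eta$ and $u=-\eta$. Their difference has order $6$ for $2\Lambda$ and has $8$ zeros, so it vanishes.) Combine \eqref{inter} with the last relation in \eqref{R1}. We find that $R(u)(\,\cdot\otimes\e(\pm u))$ is triangular in the auxiliary space, between unimodular bases which begin with $\e(\mp\eta)$ and $\e(\pm\eta)$. Its diagonal entries are $\theta(u+\eta)\e(\pm(u-2\eta))$ and $\theta(u-\eta)\e(\pm(u+2\eta))$. Hence the non-zero vector $\psi(u)=\bigotimes_j\e((-1)^j(u-\xi_j))$ satisfies, as in \cite{Bax73,SZZ20},
\begin{equation}
T_\varphi(u)\psi(u)=\varphi(u+\eta)\psi(u-2\eta)+\varphi(u-\eta)\psi(u+2\eta).
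\end{equation}
The relations $\e(u+1)=-\sigma^z\e(u)$ and $\e(u+\tau)=ie^{-\pi i(u+\tau/2)}\sigma^x\e(u)$ give $\sA\psi=F_z\psi$ and $\sB\psi=F_x\psi$. Choose a basis in which $F_x$, $F_z$ and all the $T_\varphi(u)$ are upper triangular. Let $Q$ be the last component of $\psi$ which is not identically zero. Then $Q$ belongs to some $V_\nu$, and it solves \eqref{TQ} for some eigenvalue $t$.

It remains to construct $P$. Fix $u_0\in\C$ and consider the following germs at $w=0$, for $n\in\Z$:
\begin{equation*}
Q_n=Q(u_0+2n\eta+w),\qquad t_n=t(u_0+2n\eta+w),\qquad\varphi_{n+1/2}=\varphi(u_0+(2n+1)\eta+w).
\end{equation*}
Only finitely many $Q_n$ vanish at $0$. At most one $\varphi_{k+1/2}$ does, and its zero is simple. Define germs $f_n$ by $f_{n+1}-f_n=\varphi_{n+1/2}/(Q_nQ_{n+1})$, with $f_n$ holomorphic for $n\ll0$. Then $P_n=f_nQ_n$ satisfies
\begin{equation*}
\varphi_{n-1/2}P_{n+1}=t_nP_n-\varphi_{n+1/2}P_{n-1}.
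\end{equation*}
This recursion can create a pole only in $P_{k+2}$. At $w=0$ it gives $\varphi_{k-1/2}P_{k+1}=t_kP_k$, so that
\begin{equation*}
t_{k+1}P_{k+1}-\varphi_{k+3/2}P_k=\big(t_{k+1}t_k-\varphi_{k+3/2}\varphi_{k-1/2}\big)P_k/\varphi_{k-1/2}=0
\end{equation*}
by \eqref{quad}. Hence all the $P_n$ are holomorphic.

The function $G(u)=\varphi(u)/(Q(u+\eta)Q(u-\eta))$ is elliptic for $\Lambda$. The principal parts of the $f_n$ therefore form a $\Lambda$-periodic family, and we have just seen that they are bounded by the zeros of $Q$. Let $f$ be a combination of translates of the Weierstrass function $\zeta$ and of its derivatives which has these principal parts. Then $G(u)-f(u+\eta)+f(u-\eta)$ is elliptic and has no pole, so it is constant. We cancel this constant by adding a linear function to $f$. The pair $y=(Q,fQ)$ is then admissible, with $\varphi_y=\varphi$. Comparing with \eqref{TQ}, we get $t_y=t$.
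\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-compl}]
The set $\Y^\circ$ is connected for odd $N$, and has four connected components for even $N$. The functions $\chi_{\varphi_y}(u,\pm t_y(u))$ are holomorphic in $(y,u)\in\Y^\circ\times\C$. The image of a proper analytic subset under $y\mapsto\varphi_y$ has measure zero. Lemma~\ref{lem-exist} thus implies that $\chi_{\varphi_y}(u,\epsilon t_y(u))$ vanishes identically on one component, for some sign $\epsilon$, with $\epsilon=1$ if $N$ is even.

For even $N$, the maps $(Q,P)(u)\mapsto(Q,P)(u+1/N)$ and $(Q,P)(u)\mapsto e^{\pi iu}(Q,P)(u+\tau/N)$ change the sign of $\nu_2$ and of $\nu_1$ respectively. Each of them translates $t_y/\varphi_y$ and the zeros of $\varphi_y$ by the same amount. The vanishing therefore extends to the four components. This proves the first assertion.

For even $N$, Lemma~\ref{lem-count} now provides $2^N$ distinct eigenvalues, which exhaust the spectrum. For odd $N$ it provides $2^{N-1}$ distinct eigenvalues, each of which occurs twice in the list. Each has multiplicity at least two, since $F_x$ and $F_z$ anticommute. Again the spectrum is exhausted.
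\end{proof}

\section{Size and conditioning of the solutions}\label{sec-cond}

We use as coordinates on $\Theta_n$, $V$ and $V_\nu$ the Fourier coefficients described in Appendix~\ref{app}, with the Euclidean norm. The smallest singular value of a matrix $X$ is denoted by $\mu(X)$.

\subsection{Leaving the homogeneous point}

\begin{lemma}\label{lem-pert}
There is $\varepsilon=2^{-\poly}$ with the following property. If $\|\varphi-\theta^N\|\le\varepsilon$, then all the eigenvalues of $T_\varphi$ satisfy $|t(\eta)|\gtrsim1$, and the $2^N$ numbers $E(t)$ can be put in bijection with the levels of the original Hamiltonian, with errors at most $2^{-b-2}$.
\end{lemma}

\begin{proof}
At a zero of $\varphi$ in the fundamental cell we have $|\theta|^N\lesssim\varepsilon$. By Lemma~\ref{lem-theta}, we can choose the zeros with $|\xi_j|\lesssim\varepsilon^{1/N}$. Their sum belongs to $\Lambda$, so it is zero, and $\varphi=c\prod_j\theta(u-\xi_j)$ with $|c|\gtrsim1$. The matrices $c^{-1}T_\varphi(\eta)$ and $c^{-1}T'_\varphi(\eta)$ differ from their homogeneous values by $\lesssim\varepsilon^{1/N}$ in operator norm. The homogeneous value of the first one is $\theta(2\eta)^N$ times a unitary matrix. This gives $|t(\eta)|\gtrsim1$, and also $d:=\|E(T_\varphi)-H\|\lesssim\varepsilon^{1/N}$.

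The eigenvalues of $E(T_\varphi)$ are the numbers $E(t)$. Since $H$ is Hermitian, along the segment from $H$ to $E(T_\varphi)$ all the eigenvalues stay in the union of the discs of radius $d$ centred at those of $H$. Each connected component of this union keeps its number of eigenvalues, and has diameter at most $2^{N+1}d$. We choose $\varepsilon$ so that this is at most $2^{-b-3}$, and we add the error of Lemma~\ref{lem-red}.
\end{proof}

We now fix $\varepsilon$.

\subsection{A lower bound for the Wronskian}

The next result is a quantitative version of \eqref{base}.

\begin{proposition}\label{prop-lower}
Let $(Q,P)$ be an admissible pair with $\|Q\|=1$, and let $w=\|W_\eta(Q,P)\|$. If $N$ is odd, then $w\gtrsim1$. If $N$ is even, then $|\alpha|+|\beta|+\dist(\widetilde Q,\C Q)\lesssim w$.
\end{proposition}

\begin{proof}
The function $Q$ has $2N$ zeros modulo $2\Lambda$, and hence at most $\poly$ zeros in any disc of radius $\poly$. By comparing areas, we find a point $u_0$ of the unit square and a number $\varrho=1/\poly$ such that the following set is at distance at least $2\varrho$ from these zeros: the points $u_k=u_0+2k\eta$ for $0\le k\le4N$, and the three segments which join $u_0$ to $u_0+2\eta$, $u_0+1$ and $u_0+\tau$. By Lemma~\ref{lem-theta}, $|Q|\gtrsim1$ on the $\varrho$-neighbourhood $U$ of this set.

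Let $f=P/Q$ and $\lambda=f'(u_0)$. We have
\begin{equation}\label{diff}
f(u+2\eta)-f(u)=\frac{W_\eta(Q,P)(u+\eta)}{Q(u)\,Q(u+2\eta)} .
\end{equation}
Cauchy's inequality around the points $u_k$ gives $|f'(u_k)-\lambda|\lesssim w$ for $0\le k\le4N$. Now $G=Q^2(f'-\lambda)$ is entire, and $u\mapsto G(2u)$ belongs to $\Theta_{4N}$. By \eqref{dio}, the $4N+1$ points $u_k$ are at mutual distances $\gtrsim1$ modulo $2\Lambda$. Lemma~\ref{lem-theta}\,(iii) therefore gives $\|G\|\lesssim w$, so that $|f'-\lambda|\lesssim w$ on $U$. Integrating from $u_0$ to $u_0+2\eta$ and using \eqref{diff} again, we obtain $|\lambda|\lesssim w$. Hence
\begin{equation}\label{fprime}
|f'|\lesssim w\quad\text{on }U .
\end{equation}

If $N$ is odd, then $f(u_0+1)=-f(u_0)$ and $f(u_0+\tau)=1/f(u_0)$. By \eqref{fprime}, the first relation gives $|f(u_0)|\lesssim w$, and the second one then gives $1/|f(u_0)|\lesssim w$. Hence $w\gtrsim1$.

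If $N$ is even, the increments of $f$ along the last two segments are $\alpha$ and $\alpha\tau-\pi iN\beta$. Hence $|\alpha|+|\beta|\lesssim w$. It follows from \eqref{P} and \eqref{fprime} that $|(\widetilde Q/Q)'|\lesssim w$ on the disc of radius $\varrho$ around $u_0$. On this disc we thus have $|\widetilde Q-\lambda'Q|\lesssim w$ for some constant $\lambda'$. Lemma~\ref{lem-theta}\,(iii), applied to equally spaced points of the disc, gives $\|\widetilde Q-\lambda'Q\|\lesssim w$.
\end{proof}

\subsection{The polynomial system}

We write the Wronskian equation as $F(z)=\varphi$, with unknown $z=(x,x')\in\C^n\times\C^m$ and $n+m=N$.

For odd $N$ we take $m=0$, and $x$ is the list of the coordinates of $Q$.

For even $N$ we take $m=2$, and there is one system for each $\nu$. In the $j$-th chart of $\Y_\nu$ we normalize the $j$-th coordinates of $Q$ and $\widetilde Q$ to $1$ and $0$. The other coordinates of $Q$ and $\widetilde Q$ form $x$, and $x'=(\alpha,\beta)$. The map $F$ refers to the first chart.

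In both cases the $N$ components of $F$ have degree at most $2$ in $x$ and at most $1$ in $x'$. Their coefficients are $\lesssim1$ and are computable in polynomial time.

We now draw $\varphi$ at random. The real and imaginary parts of the coordinates of $\varphi-\theta^N$ are taken independent and uniform in $[-\varepsilon/4N,\varepsilon/4N]$. Thus $\|\varphi-\theta^N\|\le\varepsilon/2$, and the density of $\varphi$ is $\lesssim1$.

\begin{proposition}\label{prop-cond}
There are $S=2^{\poly}$ and $\delta=2^{-\poly}$ such that, with probability at least $1-2^{-L-1}$:
\begin{enumerate}
\item[(i)] every solution of the Wronskian equation is given by a point $z$ with $F(z)=\varphi$ and $\|z\|\le S$;
\item[(ii)] if $\|z\|\le2S$ and $\|F(z)-\varphi\|\le\delta^2$, then $\mu(DF(z))\ge\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For odd $N$, (i) follows from Proposition~\ref{prop-lower} by homogeneity. For even $N$, write a solution in a chart $j$ for which the $j$-th coordinate of $Q$ has the largest modulus. By Proposition~\ref{prop-lower}, its norm in this chart is $\lesssim1$. If $j\ne1$, the points of this bounded region at which the first coordinate of $Q$ has modulus at most $a$ form a set of volume $\lesssim a^2$. Its image in $\Theta_N$ also has volume $\lesssim a^2$. For a suitable $a=2^{-\poly}$, the function $\varphi$ avoids all these images except with probability $2^{-L-2}$. All the solutions then lie in the first chart, with norm $\lesssim1/a$. This fixes $S$.

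Assertion (ii) is a quantitative form of Sard's theorem \cite{Yom83}. Cover the ball of radius $2S$ by $\lesssim\delta^{-2N}$ balls of radius $\delta$. Suppose that one of them contains a point where $\mu(DF)<\delta$. By Taylor's formula, the $\delta^2$-neighbourhood of its image lies in the product of a disc of radius $\lesssim\delta^2$ and of a ball of $\C^{N-1}$ of radius $\lesssim\delta$. Its volume is $\lesssim\delta^{2N+2}$. The probability that (ii) fails is thus $\lesssim\delta^2$, and we choose $\delta$ accordingly.
\end{proof}

We shall use such bounds through the following standard form of the Newton-Kantorovich theorem.

\begin{lemma}\label{lem-NK}
Let $G:\C^N\to\C^N$ be polynomial, with $\|D^2G\|\le\Gamma$ on the unit ball around $z$ and $\mu(DG(z))\ge d$, where $d\le1\le\Gamma$. On the ball of radius $d/2\Gamma$ around $z$, we have $\mu(DG)\ge d/2$ and $\|G(z')-G(z'')\|\ge\frac d2\|z'-z''\|$. If $\|G(z)\|\le d^2/8\Gamma$, then $G$ has exactly one zero in this ball. It lies within $2\|G(z)\|/d$ of $z$, and Newton's iteration from $z$ converges quadratically to it.
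\end{lemma}

\section{Continuation of the solutions}\label{sec-hom}

\subsection{The homotopy}

Let $\mathcal P$ be the space of systems of $N$ polynomials in $z=(x,x')\in\C^n\times\C^m$, of degree at most $2$ in $x$ and at most $1$ in $x'$. Their B\'ezout number on $\PP^n\times\PP^m$ is
\begin{equation}
\mathsf D=\binom Nm2^n .
\end{equation}
We use a start system of product type \cite{MS87}. Let $X$ and $X'$ be the monic polynomials of degrees $n$ and $m$ whose other coefficients are $x$ and $x'$, and set
\begin{equation}
g_i(z)=X(2i-1)\,X(2i)\,X'(i),\qquad1\le i\le N.
\end{equation}
A {\em start label} $\ell$ consists of a subset $I\subset\{1,\dots,N\}$ with $m$ elements, and of a choice of $a_i\in\{2i-1,2i\}$ for each $i\notin I$. It defines the zero of $g$ for which $X'$ has the roots $i\in I$ and $X$ has the roots $a_i$. These $\mathsf D$ zeros are distinct, and have integer coordinates $\lesssim1$. The Jacobian determinant at each of them is a non-zero integer multiple of a product of Vandermonde determinants, so that $\mu(Dg)\gtrsim1$ there.

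Let $f\in\mathcal P$ have coefficients $\lesssim1$ which are computable in polynomial time, and let $\kappa=2^{-\poly}$. We draw $r_0,r_1\in\mathcal P$, with the real and imaginary parts of all their coefficients independent and uniform in $[-\kappa,\kappa]$. We then set
\begin{equation}
h_s=(1-s)(g+r_0)+s(f+r_1).
\end{equation}
We take $\kappa$ so small that, by Lemma~\ref{lem-NK}, each zero of $g$ has a zero of $h_0$ close to it.

\begin{theorem}\label{th-hom}
With probability at least $1-2^{-L-3}$, the system $f+r_1$ has exactly $\mathsf D$ zeros $z_\ell$, which are indexed by the start labels, and the following holds. Each $z_\ell$ can be computed from $\ell$ to any prescribed accuracy $2^{-\poly}$ with memory $\poly$, and the sum over $\ell$ of the running times is at most $\mathsf D\cdot\poly$.
\end{theorem}

We first show that all the paths are at most singly exponentially ill-conditioned. This is an estimate of the volume of a tube, in the spirit of \cite{Dem88}.

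\begin{lemma}\label{lem-tube}
There is $d=2^{-\poly}$ such that, with probability at least $1-2^{-L-3}$, the following holds for all $s\in[0,1]$. Every zero of $h_s$ in $\PP^n\times\PP^m$ is a finite point $z$, with $\|z\|\le1/d$ and $\mu(Dh_s(z))\ge d$.
\end{lemma}

\begin{proof}
We cover $\PP^n\times\PP^m$ by the unit polydiscs of its standard charts. In each chart, the constant and linear coefficients of $h_s$ are among the coefficients of the original system.

Fix $s$ and a point $w$ of a polydisc. Condition on all the other coefficients, and on that $r_i$ whose weight in $h_s$ is at most $1/2$. The constant and linear coefficients are then independent, with densities at most $\kappa^{-2}$. The entries of $Dh_s(w)$ are translates of the linear coefficients. Given these, the components of $h_s(w)$ are translates of the constant ones. Moreover, if $\mu(Dh_s(w))\le a$, some row of this matrix is within $\sqrt Na$ of the span of the others. Hence
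\begin{equation*}
\Pr\big(\|h_s(w)\|\le a\big)\lesssim a^{2N},\qquad
\Pr\big(\|h_s(w)\|\le a,\ \mu(Dh_s(w))\le a\big)\lesssim a^{2N+2}.
\end{equation*}

The pairs $(s,w)$ admit an $a$-net with $\lesssim a^{-2N-1}$ points. If $h_s(w)=0$ and $\mu(Dh_s(w))\le a$ for some pair, then both quantities are $\lesssim a$ at a point of the net. This has probability $\lesssim a$. Similarly, the pairs for which a homogenizing coordinate has modulus at most $a$ admit an $a$-net with $\lesssim a^{-2N+1}$ points. The probability that one of these pairs is a zero is also $\lesssim a$. We choose $a=2^{-\poly}$ small enough. Passing to the original affine chart then changes the bounds by fixed powers of $a$.
\end{proof}

We assume from now on that this event holds. By B\'ezout's theorem, $h_s$ has exactly $\mathsf D$ zeros for each $s\in[0,1]$. They form disjoint analytic paths $z_\ell(s)$, indexed by the start labels, and we set $z_\ell=z_\ell(1)$.

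\subsection{The number of branch points per sheet}

Let $\mathcal C\subset\PP^1\times\PP^n\times\PP^m$ be the curve $h_s(z)=0$. It is an intersection of $N$ ample divisors of multidegree $(1,2,1)$, and their coefficients have a joint density. By Bertini's theorem, $\mathcal C$ is almost surely smooth and connected. The projection $\pi:\mathcal C\to\PP^1$ on the variable $s$ has degree $\mathsf D$. We denote by $e_p$ its ramification index at $p$.

Let $\Omega=4/d$. We call a point $p\in\mathcal C$ {\em exceptional} if $e_p>1$, if $z$ is at infinity, or if some coordinate of $z$ is equal to $\Omega$ or $2\Omega$. For $s\in[0,1]$, let $\rho_\ell(s)$ be the largest radius $\rho\le1$ such that the branch $z_\ell$ extends holomorphically to the disc $|s'-s|<\rho$ without meeting an exceptional point. The function $\rho_\ell$ is $1$-Lipschitz. By Lemmas~\ref{lem-NK} and~\ref{lem-tube}, we have $\rho_\ell(s)\ge\rho_*$ for some $\rho_*=2^{-\poly}$.

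\begin{proposition}\label{prop-branch}
We have
\begin{equation}\label{sumrho}
\sum_\ell\int_0^1\frac{ds}{\rho_\ell(s)}=O\big(N^2\,\mathsf D\,\log(1/\rho_*)\big).
\end{equation}
Moreover, the coordinates of $z_\ell(s')$ are $O(\Omega)$ for $|s'-s|\le\rho_\ell(s)/2$.
\end{proposition}

\begin{proof}
Let $\mathsf h_0,\mathsf h_1,\mathsf h_2$ be the hyperplane classes of the three factors. The class of $\mathcal C$ is $(\mathsf h_0+2\mathsf h_1+\mathsf h_2)^N$, so that
\begin{equation*}
\mathsf h_0\cdot\mathcal C=\mathsf D,\qquad\mathsf h_1\cdot\mathcal C=n\mathsf D/2,\qquad\mathsf h_2\cdot\mathcal C=m\mathsf D .
\end{equation*}
The adjunction and Riemann-Hurwitz formulas give
\begin{equation*}
\sum_p(e_p-1)=\big(N\mathsf h_0+(2N-n-1)\mathsf h_1+(N-m-1)\mathsf h_2\big)\cdot\mathcal C=O(N^2\mathsf D).
\end{equation*}
The other exceptional points lie on $2N+2$ hyperplanes at most. None of these contains $\mathcal C$, since the paths $z_\ell(s)$ avoid them. Hence
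\begin{equation}\label{sume}
\sum_{p\ \text{exceptional}}e_p=O(N^2\mathsf D).
\end{equation}

Fix $s$, and suppose that $\rho_\ell(s)<1$. The lift of some radius of the maximal disc then ends at an exceptional point $p$, with $|s-\pi(p)|=\rho_\ell(s)$. Conversely, the segment from $\pi(p)$ to $s$ has at most $e_p$ lifts which start at $p$ and meet no other exceptional point. A given $p$ thus serves at most $e_p$ labels, and
\begin{equation*}
\sum_\ell\frac1{\rho_\ell(s)}\le\mathsf D+\sum_{p\ \text{exceptional}}\frac{e_p}{\max(|s-\pi(p)|,\rho_*)} .
\end{equation*}
The integral over $[0,1]$ of each term of the last sum is at most $e_p(2+2\log(1/\rho_*))$. Together with \eqref{sume}, this gives \eqref{sumrho}.

Finally, let $\mathsf z$ be a coordinate of $z_\ell$. On the disc of radius $\rho_\ell(s)$, the holomorphic function $\mathsf z/\Omega-1$ omits the values $0$ and $1$, and its modulus at the centre is at most $2$. By Schottky's theorem, it is bounded by an absolute constant on the disc of half radius.
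\end{proof}

\subsection{Following one path}

\begin{proof}[Proof of Theorem~\ref{th-hom}]
Let $\Gamma=2^{\poly}$ bound $\|D^2h_s\|$ on the ball of radius $1/d+2$, and set $\gamma=d^2/(100\Gamma)$. Let $q=\poly$ be an integer, chosen below.

We obtain $z_\ell(0)$ by Newton's method from the zero of $g$ with label $\ell$. Suppose that we have reached $s<1$, and that we know $z_\ell(s)$ to the working precision. One step consists of the following operations.
\begin{enumerate}
\item Compute the Taylor polynomial $Z$ of degree $q$ of the branch $z_\ell$ at $s$.
\item For $k=0,1,2,\dots$, set $\Delta=\min(2^{-k},1-s)$, and expand $h_{s+\Delta w}(Z(s+\Delta w))$ as a polynomial in $w$. Accept the first $\Delta$ for which the computed sum of the norms of the coefficients is at most $\gamma/2$.
\item Refine $Z(s+\Delta)$ by Newton's method for $h_{s+\Delta}$, and replace $s$ by $s+\Delta$.
\end{enumerate}

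{\em An accepted step stays on the same path.} For $s'\in[s,s+\Delta]$ we have $\|h_{s'}(Z(s'))\|\le\gamma$. By Lemma~\ref{lem-NK} at the point $z_\ell(s')$, the inequality $\|Z(s')-z_\ell(s')\|\le d/2\Gamma$ implies the stronger one $\|Z(s')-z_\ell(s')\|\le2\gamma/d$. It holds at $s'=s$, and hence on the whole interval by continuity. The same lemma shows that Newton's method then converges to $z_\ell(s+\Delta)$.

{\em Every $\Delta\le\rho_\ell(s)/4$ passes the test.} By Proposition~\ref{prop-branch} and Cauchy's inequalities, $\|Z-z_\ell\|\lesssim2^{-q}$ on the complex disc $|s'-s|\le\Delta$, and $\|z_\ell\|\lesssim1$ there. The polynomial in the second operation has degree at most $3q+1$, and it is $\lesssim2^{-q}$ on $|w|\le1$. The sum of the norms of its coefficients is therefore $\lesssim q\,2^{-q}$. We choose $q=\poly$ so that it is at most $\gamma/4$.

{\em Number of steps.} Every step except the last one thus has length at least $\rho_\ell(s)/8$. Since $\rho_\ell$ is $1$-Lipschitz, the integral of $1/\rho_\ell$ over such a step is at least $1/9$. The number of steps is at most $1+9\int_0^1ds/\rho_\ell(s)$. By \eqref{sumrho}, the sum of these numbers over $\ell$ is at most $\mathsf D\cdot\poly$.

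{\em Cost of a step.} The $k$-th Taylor coefficient solves a linear system with matrix $Dh_s(z_\ell(s))$, whose right-hand side is a polynomial of degree at most $3$ in the previous coefficients. All these coefficients are $O(\Omega(2/\rho_*)^q)$, which is $\lesssim1$, and the inverse of the matrix has norm at most $1/d$. Each of the $q$ stages of the recursion therefore multiplies the errors by at most $2^{\poly}$. A fixed working precision of $\poly$ digits is thus enough to keep all the errors below $\gamma/4$, and below the prescribed final accuracy. At most $O(\log(1/\rho_*))$ values of $\Delta$ are tested, and the refinement takes at most $\poly$ iterations. A step therefore takes time and memory $\poly$. Only $\poly$ digits of the coefficients of $f$, $r_0$ and $r_1$ are ever read.
\end{proof}

\section{Computation of the energy levels}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
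We perform the reduction of Lemma~\ref{lem-red}, and we draw $\varphi$ as in Section~\ref{sec-cond}. We apply Theorem~\ref{th-hom} to $f=F-\varphi$, once if $N$ is odd, and once for each $\nu$ if $N$ is even. A label is a start label, together with $\nu$ if $N$ is even. This gives the announced numbers of labels. The seed consists of the $\poly$ digits of $\varphi$, $r_0$ and $r_1$ which are read. With probability at least $1-2^{-L}$, the conclusions of Theorem~\ref{th-compl}, Proposition~\ref{prop-cond} and Theorem~\ref{th-hom} all hold.

We may suppose $S\ge4$. Let $\Gamma'$ bound the second derivatives of $f$ and of $f+r_1$ on the ball of radius $3S$. We choose $\kappa=2^{-\poly}$ so that $r_1$ and $Dr_1$ are at most $\delta^2/(100\Gamma')$ on this ball.

By Proposition~\ref{prop-cond}, each zero of $f$ has norm at most $S$ and satisfies $\mu(Df)\ge\delta$. By Lemma~\ref{lem-NK}, there is exactly one zero of $f+r_1$ within distance $\delta/4\Gamma'$ of it. Conversely, let $z$ be a zero of $f+r_1$ with $\|z\|\le2S$. Then $\|f(z)\|\le\delta^2/(100\Gamma')$, so that $\mu(Df(z))\ge\delta$ by Proposition~\ref{prop-cond}\,(ii). Hence $z$ is within $\delta/(50\Gamma')$ of a unique zero of $f$, to which Newton's method converges from $z$. The zeros of $f+r_1$ therefore fall into two groups. Those of norm at most $S+1$ are in bijection with the zeros of $f$. All the others have norm larger than $2S$.

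Given a label, the algorithm computes $z_\ell$. If the computed norm exceeds $3S/2$, it returns a blank. Otherwise it refines $z_\ell$ to a solution $y$ of the Wronskian equation, and returns $\Re E(t_y)$ to accuracy $2^{-b-2}$. The numbers $t_y(\eta)$ and $t_y'(\eta)$ are polynomials in $z$ with coefficients $\lesssim1$, and $|t_y(\eta)|\gtrsim1$ by Lemma~\ref{lem-pert}. This last operation therefore takes time $\poly$.

By Proposition~\ref{prop-cond}\,(i), the labels which are not blank are in bijection with all the solutions of the Wronskian equation. The first assertion now follows from Theorem~\ref{th-compl} and Lemma~\ref{lem-pert}. The second one follows from Theorem~\ref{th-hom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
There are at most $N^22^N$ labels, and we list the spectrum by running through them. To sample a level, we draw independent uniform labels until one of them is not blank. This takes at most $N^2$ trials on average, and Wald's identity bounds the expected time. The last assertion is Markov's inequality.
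\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-NP}]
The certificate is a point $z$ with Gaussian rational coordinates of $\poly$ digits, together with $\nu$ if $N$ is even. It defines some $y\in\Y$. The verifier checks, with small numerical errors, that $\|F(z)-\theta^N\|\le3\varepsilon/4$ and that $\Re E(t_y)\le a+2^{-b-1}$.

Suppose that $E_0\le a$. Take any $\varphi$ for which Theorem~\ref{th-compl} and Proposition~\ref{prop-cond} hold. By Lemma~\ref{lem-pert}, one of the solutions, which has norm at most $S$, satisfies $\Re E(t_y)\le a+2^{-b-2}$. Rounding it gives a valid certificate.

Conversely, let $\|\varphi_y-\theta^N\|<\varepsilon$. If $y\in\Y^\circ$, the first assertion of Theorem~\ref{th-compl} and Lemma~\ref{lem-pert} show that $|t_y(\eta)|\gtrsim1$ and that $E(t_y)$ is within $2^{-b-2}$ of the spectrum of $H$. This extends to all such $y$, since $\Y^\circ$ is dense. No certificate is therefore accepted if $E_0>a+2^{-b}$.
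\end{proof}

\section{Conclusion}

We have shown that the Bethe ansatz for the periodic XYZ chain yields an algorithm for the complete spectrum whose cost is optimal up to a polynomial factor, for all lengths and all real couplings. No hypothesis on the patterns of the Bethe roots is needed. The roots of unity and the trigonometric and rational limits require no separate treatment, because the cost is polynomial in the logarithm of the distance to these loci.

The result has some limitations. The polynomial bound holds on average over the levels, and we have not proved it for each individual level. The labels depend on the seed and are not ordered by energy, so that the algorithm does not directly select the ground state or a Gibbs ensemble at finite temperature. We have also made no attempt to optimize the degrees of the polynomials. It would be interesting to obtain a bound for every level, with the Bethe quantum numbers as labels.

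Finally, Section~\ref{sec-hom} does not use integrability. It should apply to other models for which one has a polynomial form of the Bethe equations whose B\'ezout number exceeds the number of states by at most a polynomial factor, together with an analogue of Proposition~\ref{prop-lower}.

\appendix
\section{Theta functions and useful estimates}\label{app}

An element of $\Theta_n$ has a Fourier expansion
\begin{equation}
f(u)=\sum_{k\in\Z+n/2}f_k\,e^{2\pi iku},\qquad f_{k+n}=(-1)^ne^{\pi i\tau(2k+n)}f_k .
\end{equation}
We take as coordinates the $n$ coefficients with $-n/2<k\le n/2$. Coordinates on $V$ and $V_\nu$ are defined in the same way, by the $N$ or $M$ central Fourier coefficients.

Let $n\le4N$ and $1/\poly\le\Im\tau\le\poly$. The coefficients of the basis functions decay like Gaussians of width at most $\poly$. On any disc $|u|\le\poly$, these functions and their first two derivatives are therefore $\lesssim1$. They can be evaluated to $p$ digits in time polynomial in $L$ and $p$, and so can the Fourier coefficients of their products. Conversely, each coordinate of $f$ is bounded by $\sup_{[0,1]}|f|$. The norm of $f$ and its supremum on such a disc (of radius at least $1$) are thus equivalent up to factors $2^{\poly}$. In particular, the embedding of $V$ or $V_\nu$ in $\Theta_{2N}$ by $Q\mapsto Q(2\,\cdot)$ preserves norms up to such factors.

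\begin{lemma}\label{lem-theta}
Let all the points considered lie in a disc $|u|\le\poly$, and let $f\in\Theta_n\setminus\{0\}$ have zero set $\mathcal Z$.
\begin{enumerate}
\item[(i)] We have $|\theta(u)|\lesssim1$ and $|\theta(u)|\gtrsim\dist(u,\Lambda)$.
\item[(ii)] We have $|f(u)|\gtrsim\|f\|\,\dist(u,\mathcal Z)^n$.
\item[(iii)] If $n+1$ points $u_0,\dots,u_n$ are at mutual distances $\gtrsim1$ modulo $\Lambda$, then $\|f\|\lesssim\max_k|f(u_k)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By quasi-periodicity, it is enough to prove (i) for $|\Re u|\le1/2$ and $|\Im u|\le\Im\tau/2$. With $\mathsf q=e^{\pi i\tau}$, we have
\begin{equation*}
\theta(u)=2\mathsf q^{1/4}\sin(\pi u)\prod_{k\ge1}(1-\mathsf q^{2k})(1-\mathsf q^{2k}e^{2\pi iu})(1-\mathsf q^{2k}e^{-2\pi iu}).
\end{equation*}
The modulus of the infinite product lies between $\prod_k(1-\mathsf q^{2k-1})^3$ and $\prod_k(1+\mathsf q^{2k-1})^3$. The logarithms of both bounds are $O(1/\Im\tau)$. This gives (i).

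Write $f=c\prod_j\theta(u-\xi_j)$ with $|\xi_j|\le\poly$. The upper bound in (i) gives $|c|\gtrsim\|f\|$, and the lower bound then gives (ii).

Finally, $f$ has at most $n$ zeros modulo $\Lambda$. One of the $n+1$ points is therefore at a distance from $\mathcal Z$ which is at least half of their minimal mutual distance. Thus (iii) follows from (ii).
\end{proof}

\end{document}
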